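\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\HA}{\texttt{HyperATL}$^*$}
\newcommand{\ET}{\texttt{EXPTIME}}
\newcommand{\ES}{\texttt{EXPSPACE}}
\newcommand{\can}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cant}[1]{\llbracket #1\rrbracket}
\newcommand{\nx}{\mathop{\bigcirc}\nolimits}
\newcommand{\U}{\mathbin{\mathcal U}}
\newcommand{\R}{\mathbin{\mathcal R}}
\newcommand{\F}{\mathsf F}
\newcommand{\G}{\mathsf G}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\spec}{\mathit{spec}}
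\newcommand{\sys}{\mathit{sys}}
\newcommand{\mdet}{\mathsf{det}}
\newcommand{\mnd}{\mathsf{nd}}
\newcommand{\mun}{\mathsf{un}}
\newcommand{\malt}{\mathsf{alt}}
\newcommand{\Nd}{\mathrm{Nd}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Per}{\mathit{Per}}
\newcommand{\Clk}{\mathit{Clock}}
\newcommand{\Grid}{\mathit{Grid}}
\newcommand{\Cnt}{\mathit{Count}}
\newcommand{\Test}{\mathit{Test}}
\newcommand{\Tower}{\mathit{Tower}}
\newcommand{\poly}{\mathrm{poly}}

\title{The Exact Complexity of HyperATL$^*$ Model Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyperproperties compare several executions of a system. In the logic \HA{} of
Beutner and Finkbeiner, these executions are chosen by coalitions of agents.
Model checking is decidable, but the known upper and lower bounds differ
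already for two strategic quantifiers. In this paper, we determine the
complexity for every quantifier prefix and, more generally, for every pattern
in which quantifiers and temporal operators can be nested. We do so both in the
size of the specification and in the size of the system. In particular, a
prefix of $k$ strategic quantifiers is $2k$-\ET-complete in the former and
$(2k-2)$-\ET-complete in the latter, which answers a question from 2021. For
quantifiers below temporal operators, we improve the known upper bounds by a
determinization construction for the until operator. All lower bounds hold on
turn-based systems with two agents.
\end{abstract}

\maketitle

\section{Introduction}

Many requirements on a system, most prominently information-flow policies,
constrain how its executions relate to each other. They are known as
hyperproperties \cite{CS10}. For multi-agent systems, Beutner and Finkbeiner
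\cite{BF21,BF23} proposed the logic \HA, in which each of the compared
executions is the outcome of a game. For example,
\[
  \forall\pi.\,\can{A}\pi'.\ \G(o_\pi\leftrightarrow o_{\pi'})
\]
says that coalition $A$ can reproduce the output of any given execution,
whatever the other agents do. The quantifiers $\exists$ and $\forall$ are
called \emph{simple}, and all others \emph{complex}. A formula is \emph{linear}
if all its quantifiers stand in a prefix.

The best bounds we know of for model checking \HA{} are those of \cite{BF23}.
Consider linear formulas with $k\ge1$ complex and $l$ simple quantifiers. In
the size of the specification, the problem is in $(2k+l)$-\ET{} and
$(2k+l-1)$-\ES-hard, and the lower bound is tight if $l\ge1$. In the size of
the system, it is in $(2k+l-2)$-\ET{} and $(2k+l-3)$-\ES-hard, and the lower
bound is tight if the outermost quantifier is simple.

This leaves three questions. First, there is a gap in both measures; the case
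$k\ge2$, $l=0$ is stated as open in \cite{BF21}. Second, the lower bounds are
proved for particular orders of the quantifiers. For an arbitrary order,
\cite{BF23} gives an upper bound in terms of a \emph{prefix-cost}, but no
matching lower bound. Third, the bounds for non-linear formulas only count
quantifiers, and extending the prefix-cost to such formulas is described as
challenging \cite[\S6.4]{BF23}. In this paper, we answer all three questions.
Table~\ref{tab:ex} shows some instances of the result.

\begin{table}[ht]
\caption{Each problem is complete for the class shown. The letter $\Game$
stands for a complex quantifier, and $\Diamond$ and $\Box$ for operators such
as \emph{eventually} and \emph{globally} between two quantifiers.}
\label{tab:ex}
\begin{tabular}{lll}
\toprule
Pattern & Specification size & System size\\
\midrule
$\Game^k$ & $2k$-\ET & $(2k-2)$-\ET\\
$\exists\Game\exists$ & $2$-\ES & \ES\\
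$\Game\forall\exists$ & $3$-\ET & $2$-\ET\\
$\exists\forall\Game$ & $3$-\ES & \ES\\
$\Game\exists$, \ $\Game\Diamond\exists$ & $2$-\ET & \ET\\
$\Game\Box\exists$ & $3$-\ET & $2$-\ET\\
\bottomrule
\end{tabular}
\end{table}

\para{Upper Bounds}
We eliminate quantifiers with the automata constructions of \cite{BF23}, and on
linear formulas our algorithm is essentially theirs. The gain comes from the
operators between quantifiers. For example, \cite{BF23} gives a $4$-\ET{} bound
for $\can{A}\pi.\,(\forall\pi'.\psi_1)\U(\exists\pi''.\psi_2)$ with
quantifier-free $\psi_1,\psi_2$. We determinize the until with a single
exponential blowup and obtain $2$-\ET.

\para{Lower Bounds}
We use counters of growing length, as in \cite{Sto74,SVW87,Rab16}. From
\cite{BF23} we take the idea that a complex quantifier gains two exponentials
if the opponent may challenge one bit of a counter. Our addition is an
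invariant that is preserved by every quantifier and temporal operator, so that
the counter constructions can be composed in any order. It also leaves the
outermost game free to simulate an alternating Turing machine.

\para{Contributions}
We prove the following.
\begin{itemize}
\item The prefix-cost extends to all \HA{} formulas and bounds the complexity
of model checking (Theorem~\ref{thm:upper}).
\item This bound is optimal for every nesting pattern and every choice of
coalitions, both for a fixed system and for a fixed formula
(Theorems~\ref{thm:lbspec} and~\ref{thm:lbsys}).
\item In particular, both gaps of \cite{BF23} close at the upper end
(Corollary~\ref{cor:gaps}).
\end{itemize}

\para{Structure}
Section~\ref{sec:prelim} collects the known results that we use.
Section~\ref{sec:logic} recalls the logic and states the classification. We
prove the upper bounds in Section~\ref{sec:upper} and the lower bounds in
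Section~\ref{sec:lower}, and turn to related work in Section~\ref{sec:related}.

\section{Preliminaries}\label{sec:prelim}

Positions of a word $\sigma$ are counted from $0$, and $\sigma[i,\infty]$ is
the suffix from position $i$.

\para{Complexity Classes}
Let $\Tower(0,n):=n$ and $\Tower(h+1,n):=2^{\Tower(h,n)}$. A quantity is
\emph{$h$-exponential} if it is at most $\Tower(h,\poly(\ell))$, where $\ell$
is the input length. The classes $h$-\ET{} and $h$-\ES{} are given by
$h$-exponential time and space, so $h=0$ yields \texttt{PTIME} and
\texttt{PSPACE}. By $(-1)$-\ES{} we mean \texttt{NLOGSPACE}. For $h\ge1$,
$h$-\ET{} equals alternating $(h-1)$-exponential space \cite{CKS81}. Hardness
refers to polynomial-time reductions, or to logarithmic-space reductions for
\texttt{NLOGSPACE} and \texttt{PTIME}.

\para{Concurrent Game Structures}
A game structure $\cG=(S,s_0,\Xi,\mathcal M,\delta,L)$ \cite{AHK02} has finite
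sets of states $S$, agents $\Xi$, and moves $\mathcal M$, an initial state
$s_0$, a transition table $\delta:S\times\mathcal M^\Xi\to S$, and a labeling
$L$ of states by sets of atomic propositions. It is \emph{turn-based} if in
each state the successor depends on the move of only one agent. A strategy is a
function $S^+\to\mathcal M$. If $F_A$ consists of one strategy for each agent
in $A\subseteq\Xi$, then $\mathit{out}(\cG,s,F_A)$ is the set of paths from $s$
on which these agents follow $F_A$.

\para{Automata}
We write APA, NBA, and DPA for alternating parity, nondeterministic B\"uchi,
and deterministic parity automata on infinite words.

\begin{thm}\label{thm:aut}
The following constructions are known.
\begin{enumerate}
\item An LTL formula of length $n$ \cite{VW94}, and an APA with $n$ states
\cite{MH84,MS95}, has an equivalent NBA whose states are strings of length
$\poly(n)$. Its initial state, accepting states, and transitions can be
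recognized in space polynomial in the given formula or automaton.
\item If APAs are substituted for the atoms of an LTL formula, an APA for the
result can be computed in polynomial time (see \cite[\S6.2]{BF23}).
\item An NBA with $n$ states has an equivalent DPA with $2^{O(n\log n)}$ states
and $O(n)$ colors \cite{Pit07}.
\item A boolean combination of $r$ DPAs, each with at most $n$ states and $c$
colors, has an equivalent DPA with $n^r2^{\poly(rc)}$ states and $O(rc)$
colors. It is their product with a latest appearance record \cite{GH82,RDP20}.
\end{enumerate}
In (3) and (4), the running time is polynomial in the input and the state
bound.
\end{thm}

Parity games of size $n$ with $c$ colors can be solved in time $n^{O(c)}$
\cite{Zie98}. We also use Kamp's theorem: every property of infinite words that
is first-order definable from $<$ and the propositions is definable in LTL
\cite{Kam68,GPSS80}. We apply it only to fixed properties, so the size of the
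translation does not matter.

\section{HyperATL$^*$ and Nesting Patterns}\label{sec:logic}

We take formulas in negation normal form:
\[
\varphi:=\top\mid\bot\mid a_\pi\mid\neg a_\pi\mid\varphi\wedge\varphi\mid
\varphi\vee\varphi\mid\nx\varphi\mid\varphi\U\varphi\mid\varphi\R\varphi\mid
\can{A}\pi.\varphi\mid\cant{A}\pi.\varphi .
\]
Here $\R$ is the dual of $\U$, and $\cant{A}$ is the dual of $\can{A}$. We write
$\F\varphi$ for $\top\U\varphi$ and $\G\varphi$ for $\bot\R\varphi$. The simple
quantifiers are $\exists=\can{\Xi}=\cant{\emptyset}$ and
$\forall=\can{\emptyset}=\cant{\Xi}$.

\para{Semantics}
A formula is evaluated on an assignment $\Pi$ of paths to path variables. The
atom $a_\pi$ holds if $a$ labels the first state of $\Pi(\pi)$, and the
temporal operators advance all paths together. For quantifiers,
\[
\Pi\models_\cG\can{A}\pi.\varphi\quad\text{iff}\quad
\exists F_A.\ \forall p\in\mathit{out}(\cG,s,F_A).\
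\Pi[\pi\mapsto p]\models_\cG\varphi,
\]
where $s$ is the first state of the most recently bound path, or $s_0$ if $\Pi$
is empty. We write $\cG\models\varphi$ if the empty assignment satisfies
$\varphi$. Every closed formula is equivalent to a boolean combination of its
outermost quantified subformulas, so we assume that the formula to be checked
begins with a quantifier.

The parallel composition $[\can{A_1}\pi_1\ldots\can{A_k}\pi_k]$ of \cite{BF23}
is a quantifier over the product of $k$ copies of $\cG$, each with its own
agents. We count it, and its dual, as one complex quantifier.

\begin{defi}
Follow a branch of the syntax tree of $\varphi$ from the root down to a
quantifier whose body is quantifier-free. On the way, write
\begin{itemize}
\item $\exists$ or $\forall$ for a simple quantifier, and $\Game$ for a complex
one;
\item $\Diamond$ on entering the right operand of $\U$ or the left operand of
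$\R$;
\item $\Box$ on entering the left operand of $\U$ or the right operand of $\R$.
\end{itemize}
Write nothing for $\wedge$, $\vee$, and $\nx$, and contract each run of
$\Diamond$s or of $\Box$s to one letter. The words obtained in this way are the
\emph{patterns} of $\varphi$.
\end{defi}

A linear formula has one pattern, given by its prefix. A quantifier-free
formula has none.

\begin{defi}
Read a pattern $w$ from right to left while keeping a \emph{mode}, which is
deterministic, nondeterministic, universal, or alternating. For each letter and
current mode, the following table gives the next mode and a charge.
\[
\begin{array}{c|cccc}
 & \mdet & \mnd & \mun & \malt\\ \hline
\exists & \mnd,0 & \mnd,0 & \mnd,1 & \mnd,1\\
\forall & \mun,0 & \mun,1 & \mun,0 & \mun,1\\
\Game & \malt,0 & \malt,1 & \malt,1 & \malt,2\\
\Diamond & - & \mnd,0 & \malt,0 & \malt,0\\
\Box & - & \malt,0 & \mun,0 & \malt,0
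\end{array}
\]
The \emph{cost} $d_\spec(w)$ is the total charge when starting in mode $\malt$,
and $d_\sys(w)$ is the total charge when starting in mode $\mdet$. The
\emph{mode of $w$} is the final mode. The cost of a formula is the largest cost
of its patterns.
\end{defi}

On linear formulas, these are the prefix-costs of \cite{BF23}. Negation
exchanges $\exists$ with $\forall$, $\Diamond$ with $\Box$, and $\mnd$ with
$\mun$, and it preserves costs. For a pattern $w$ that begins with a quantifier
and $*\in\{\spec,\sys\}$, let
\[
\cK_*(w):=\begin{cases}
d_*(w)\text{-}\ET & \text{if $w$ begins with $\Game$,}\\
(d_*(w)-1)\text{-}\ES & \text{if $w$ begins with $\exists$ or $\forall$.}
\end{cases}
\]

\begin{thm}\label{thm:main}
Let $w$ be any pattern that begins with a quantifier. Model checking of \HA{}
formulas whose only pattern is $w$ is
\begin{enumerate}
\item $\cK_\spec(w)$-complete in the size of the specification, and
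\item $\cK_\sys(w)$-complete in the size of the system.
\end{enumerate}
If $w$ contains only quantifiers, the same holds for the linear formulas with
pattern $w$.
\end{thm}

In (1), membership holds even if the system is part of the input, and hardness
holds for one fixed system. In (2), membership holds for every fixed formula,
and hardness for one of them. The theorem combines
Theorems~\ref{thm:upper}, \ref{thm:lbspec}, and~\ref{thm:lbsys} below.

\begin{cor}\label{cor:gaps}
Model checking of linear formulas with $k\ge1$ complex and $l$ simple
quantifiers is $(2k+l-2)$-\ET-complete in the size of the system. For $l=0$, it
is $2k$-\ET-complete in the size of the specification.
\end{cor}
\begin{proof}
In $d_\sys$, the innermost quantifier is free. Any other quantifier is charged
at most $1$, unless it and its right neighbor are both complex. Hence
$d_\sys\le(k+l-1)+(k-1)$, with equality for
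$\Game^k\exists\forall\exists\cdots$. Moreover, $d_\spec(\Game^k)=2k$.
\end{proof}

\section{Automata-Based Model Checking}\label{sec:upper}

Let $\varphi$ be a formula in the scope of $n$ path variables. As in
\cite{BF23}, an automaton over $S^n$ is \emph{$\cG$-equivalent} to $\varphi$ if
it accepts exactly the assignments that satisfy $\varphi$. We then call it an
automaton \emph{for} $\varphi$. We use the following two constructions.

\begin{prop}[{\cite[\S6.2--6.3]{BF23}}]\label{prop:product}
An NBA for $\varphi$ with state set $Q$ yields an NBA for $\exists\pi.\varphi$.
A DPA for $\varphi$ with state set $Q$ yields an APA for $\can{A}\pi.\varphi$
with the same colors. Both are products with $\cG$, whose states are
$S\times Q$ and a new initial state.
\end{prop}

The quantifier $\cant{A}$ is handled by complementing before and after, and a
parallel composition by using a product of copies of $\cG$.

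\subsection{Determinizing an Until}

The formula $\varphi_1\U\varphi_2$ holds iff $\varphi_2$ holds at some position
and the first such position is no later than the first one where
$\neg\varphi_1$ holds. Given NBAs for $\varphi_2$ and $\neg\varphi_1$, passing
through an APA gives a doubly exponential DPA. We avoid one exponential by
ordering runs by their age, a device familiar from determinization
\cite{Pit07,EKRS22}.

\begin{lem}\label{lem:race}
Let $\mathcal A_1,\mathcal A_2$ be NBAs with disjoint state sets and $n$ states
in total. For a word $\sigma$, let $\tau_i$ be the least $k$ such that
$\mathcal A_i$ accepts $\sigma[k,\infty]$, or $\infty$ if there is none. One can
construct a DPA with $2^{\poly(n)}$ states and $\poly(n)$ colors that accepts
$\sigma$ iff $\tau_1<\infty$ and $\tau_1\le\tau_2$.
\end{lem}
\begin{proof}
We start both automata at every position. A run of $\mathcal A_i$ started at
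position $k$ gets the \emph{stamp} $2k+i$. Let $\mathit{st}_j(q)$ be the least
stamp of a finite run that is in state $q$ before reading $\sigma(j)$. A stamp
is \emph{live} at $j$ if it equals $\mathit{st}_j(q)$ for some $q$. The
\emph{rank} $\mathit{rk}_j(q)\in\{1,\ldots,n\}$ is the number of live stamps
that are at most $\mathit{st}_j(q)$. If no run is in $q$, both values are
$\infty$.

The map $\mathit{rk}_{j+1}$ is determined by $\mathit{rk}_j$ and $\sigma(j)$.
Each state takes the least rank of its predecessors. The initial state of
$\mathcal A_i$ takes $n+i$ if it receives no finite value. The finite values
are then renumbered in order. So a deterministic transducer with at most
$(n+1)^n$ states annotates $\sigma$ with the ranks.

Along an infinite run $(q_j)_j$, the value $\mathit{st}_j(q_j)$ never
increases. Neither does $\mathit{rk}_j(q_j)$, because a stamp that becomes live
exceeds all earlier stamps. Thus the run has a limit stamp and a limit rank. At
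each position ranks are ordered like stamps, so the limit ranks of two runs are
ordered like their limit stamps.

If $\tau_i<\infty$, the least limit stamp of an accepting run of $\mathcal A_i$
is $2\tau_i+i$. Indeed, an accepting run started at $\tau_i$ has at most this
limit. Conversely, an accepting run with limit stamp $2k+i$ becomes an
accepting run started at $k$ when we exchange a finite prefix. The condition of
the lemma therefore holds iff some accepting run of $\mathcal A_1$ has a
smaller limit rank than all accepting runs of $\mathcal A_2$.

Let $E_{i,r}$ say that, for some position $j$ and state $q$ with
$\mathit{rk}_j(q)\le r$, the automaton $\mathcal A_i$ accepts
$\sigma[j,\infty]$ from $q$. As ranks never increase, $E_{i,r}$ holds iff
$\mathcal A_i$ has an accepting run of limit rank at most $r$. Our condition is
thus
\[
  \textstyle\bigvee_{r=1}^n\,(E_{1,r}\wedge\neg E_{2,r}).
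\]
On annotated words, each $E_{i,r}$ is recognized by an NBA with at most $n+1$
states. We apply Theorem~\ref{thm:aut}(3) and (4) and compose the result with
the transducer.
\end{proof}

\subsection{Construction of $\cG$-Equivalent Automata}

We treat both measures at once. For $d_\spec$, the input consists of $\cG$ and
the formula, and we put $h_0:=1$. For $d_\sys$, the formula is fixed, and we put
$h_0:=0$. In both cases, all alphabets and all products of copies of $\cG$ have
$h_0$-exponential size. An automaton has \emph{height} $h$ if it can be
constructed in $h$-exponential time. We define four classes of formulas:
\begin{itemize}
\item $\Alt_h$: every pattern has cost at most $h$;
\item $\Nd_h$: in $\Alt_h$, and every pattern of cost $h$ has mode $\mnd$;
\item $\Un_h$: in $\Alt_h$, and every pattern of cost $h$ has mode $\mun$;
\item $\Det_h$: for every pattern $w$, the cost of $\Game w$ is at most $h$.
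\end{itemize}
Negation exchanges $\Nd_h$ and $\Un_h$ and preserves the other two classes.
Quantifier-free formulas lie in all classes, and they are the only members of
$\Alt_{h_0-1}$.

\begin{prop}\label{prop:heights}
Let $h\ge h_0$ be fixed.
\begin{enumerate}
\item Every $\varphi\in\Nd_h$ has an NBA of height $h$.
\item If $h\ge2h_0$, every $\varphi\in\Det_h$ has a DPA of height $h$. Its
number of colors is $(h-1)$-exponential, or constant if $h=0$.
\item Every $\varphi\in\Alt_h$ has an APA of height $h$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $h$.

(1) A formula in $\Nd_h\setminus\Alt_{h-1}$ has a pattern of mode $\mnd$, so
its root is neither $\forall$ nor a complex quantifier. By the table, its
immediate subformulas are in $\Nd_h$. An operand entered through $\Box$ is even
in $\Alt_{h-1}$, as $\Box$ never produces mode $\mnd$. Hence $\varphi$ is built
from members of $\Alt_{h-1}$ by $\wedge$, $\vee$, $\nx$, $\exists$, and the
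operations $\psi\mapsto\alpha\U\psi$ and $\psi\mapsto\psi\R\alpha$ with
$\alpha\in\Alt_{h-1}$.

Members of $\Alt_{h-1}$ have NBAs of height $h$ by Theorem~\ref{thm:aut}(1).
We apply it to the formula itself if $h=h_0$, and to the APA from (3) otherwise.
The operators $\wedge,\vee,\nx$ are standard, and $\exists$ is covered by
Proposition~\ref{prop:product}. For $\alpha\U\psi$, add a fresh proposition $m$
to the alphabet and obtain an NBA of height $h$ for $\alpha\U m$ in the same
way. Intersect it with an NBA that waits for the first $m$ and there starts the
NBA for $\psi$. Then project $m$ away. Finally,
$\psi\R\alpha\equiv\G\alpha\vee\alpha\U(\alpha\wedge\psi)$.

Each step uses the automaton of an operand outside $\Alt_{h-1}$ only once. The
final size is therefore bounded by a product of $O(|\varphi|)$ factors, each
$h$-exponential. This is $h$-exponential, because $h\ge1$ or $\varphi$ is fixed.

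(2) If $h=0$, then $\varphi$ is a fixed quantifier-free formula, and the claim
is clear. Otherwise $h-1\ge h_0$. Every pattern of $\varphi$ has cost at most
$h-1$, and cost at most $h-2$ if its mode is $\malt$. Write $\varphi$ as a
boolean combination of formulas $\nx^j\psi$, where $\psi$ is quantifier-free or
has a quantifier, $\U$, or $\R$ at its root.

If $\psi$ is quantifier-free or begins with a quantifier, all its patterns have
the same mode. So $\psi\in\Nd_{h-1}\cup\Un_{h-1}$, and we determinize the NBA
for $\psi$ or $\neg\psi$. If $\psi=\psi_1\U\psi_2$, a pattern of $\psi_2$ of
cost $h-1$ must have mode $\mnd$, since $\Diamond$ would otherwise produce mode
$\malt$. Thus $\psi_2\in\Nd_{h-1}$, and likewise $\psi_1\in\Un_{h-1}$. We apply
Lemma~\ref{lem:race} to the NBAs for $\psi_2$ and $\neg\psi_1$. The case of $\R$
follows by complementation. Each $\nx$ adds one state, and
Theorem~\ref{thm:aut}(4) combines the DPAs within the stated bounds.

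(3) By Theorem~\ref{thm:aut}(2), it suffices to treat the outermost quantified
subformulas of $\varphi$. Those with a simple quantifier lie in $\Nd_h$ or
$\Un_h$, and we use (1), complementing in the second case. If the quantifier is
complex, then $h\ge2h_0$ and its body lies in $\Det_h$. We use (2) and
Proposition~\ref{prop:product}.
\end{proof}

\subsection{Complexity Upper Bounds}

\begin{thm}\label{thm:upper}
Fix $h$. Model checking of \HA{} formulas with $d_\spec(\varphi)\le h$ is in
$h$-\ET, and in $(h-1)$-\ES{} if the outermost quantifier is simple. The same
bounds hold in the size of the system for every fixed formula with
$d_\sys(\varphi)\le h$.
\end{thm}
\begin{proof}
Suppose the outermost quantifier is complex.
Propositions~\ref{prop:heights}(2) and~\ref{prop:product} give an APA for
$\varphi$ over a one-letter alphabet. Its acceptance game is a parity game of
$h$-exponential size, with $(h-1)$-exponentially many colors (constantly many
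if $h=0$). This game can be solved in $h$-exponential time.

Otherwise we may assume, after negating, that the quantifier is $\exists$. Then
$\varphi\in\Nd_h$. We search for an accepting lasso in the NBA of
Proposition~\ref{prop:heights}(1) without writing this NBA down. Only the APAs
of height $h-1$ are stored. A state of the NBA has $O(|\varphi|)$ components.
Each is a state of $\cG$, a flag, or a state from Theorem~\ref{thm:aut}(1). So
states can be stored, and transitions guessed and verified, in
$(h-1)$-exponential space (logarithmic space if $h=0$). The claim follows from
Savitch's theorem and the closure of \texttt{NLOGSPACE} under complement.
\end{proof}

\section{Lower Bounds for Model Checking}\label{sec:lower}

Fix a pattern $\dot w$ that begins with a quantifier, and a set $\Xi$ of at
least two agents. For each occurrence of $\Game$ in $\dot w$, choose any
quantifier $\can{A}$ or $\cant{A}$ with $\emptyset\ne A\subsetneq\Xi$. A formula
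\emph{follows} $\dot w$ if $\dot w$ is its only pattern and it uses the chosen
quantifiers. If $\dot w$ contains only quantifiers, we also require the formula
to be linear.

\begin{thm}\label{thm:lbspec}
There is a turn-based game structure $\cG$ such that deciding
$\cG\models\varphi$, for formulas $\varphi$ that follow $\dot w$, is
$\cK_\spec(\dot w)$-hard.
\end{thm}

\begin{thm}\label{thm:lbsys}
There is a formula $\varphi$ that follows $\dot w$ such that deciding
$\cG\models\varphi$, for turn-based game structures $\cG$, is
$\cK_\sys(\dot w)$-hard.
\end{thm}

We prove both theorems together. Sections~\ref{sec:expr}
to~\ref{sec:challenge} work in an auxiliary language without game structures,
in which the input of the reduction is a parameter $u$. In
Section~\ref{sec:compile}, we move $u$ into the formula or into the system.

\subsection{Proof Preliminaries}\label{sec:expr}

A \emph{track} is a propositional variable. Our \emph{expressions} are
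evaluated on infinite words over tracks. They are built with the operators of
LTL and two further constructs.

\para{Games}
Let $X,Y$ be disjoint finite sets of tracks. The expression $\Game(X;Y).P$
describes a game in which all other tracks are fixed and known in advance. In
round $i$, the \emph{verifier} chooses the values of $X$ at position $i$, and
then the \emph{refuter} chooses those of $Y$. The expression holds if the
verifier has a strategy that guarantees $P$. We write $\exists X$ for
$\Game(X;\emptyset)$ and $\forall Y$ for $\Game(\emptyset;Y)$.

\para{The Parameter}
Fix a finite set $Z$ of reserved tracks, with $t\in Z$. The parameter is a word
$u\in(2^Z)^n$ in which $t$ holds exactly at position $0$. For an LTL formula
$\psi$, the expression $\Per(\psi)$ holds if $\psi$ holds when the tracks in $Z$
carry $u^\omega$. Below a temporal operator, $u^\omega$ thus starts at the
position where $\Per(\psi)$ is evaluated. Reserved tracks do not occur outside
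$\Per$. Note that $u$ is not part of the syntax of an expression. Two
expressions are \emph{equivalent} if they agree for every $u$.

For fixed $u$, every expression defines an $\omega$-regular language, by the
constructions of Section~\ref{sec:upper}. All our games therefore have Borel
winning conditions and are determined \cite{Mar75}.

\para{Classes of Expressions}
For a track $m$, let $@_mP:=(\neg m)\U(m\wedge P)$. This says that $m$ occurs
and that $P$ holds at its first occurrence. We define a base class $\cB$ that
depends on the measure. For $d_\sys$, it is generated from the expressions
$\Per(\psi)$ by the boolean operators and the operators $@_m$. For $d_\spec$, it
is generated from them by all operators of LTL. For the suffixes of $\dot w$, we
define:
\begin{itemize}
\item $\cC(\varepsilon):=\cB$;
\item $\cC(\exists w)$, $\cC(\forall w)$, and $\cC(\Game w)$ consist of all
$\exists X.P$, $\forall Y.P$, and $\Game(X;Y).P$, respectively, with
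$P\in\cC(w)$;
\item $\cC(\Diamond w)$ is the closure of $\cC(w)$ under $\wedge$, $\vee$, and
$P\mapsto\alpha\U P$;
\item $\cC(\Box w)$ is the closure of $\cC(w)$ under $\wedge$, $\vee$, and
$P\mapsto\alpha\R P$.
\end{itemize}
Here and below, $\alpha$ is an LTL formula. We take membership in these classes
up to equivalence. The empty word $\varepsilon$ has cost $0$, and its mode is
the starting mode of the measure.

\begin{lem}\label{lem:closure}
The classes have the following properties.
\begin{enumerate}
\item $\cC(w)\subseteq\cC(bw)$ for every letter $b$. In particular, all classes
contain LTL.
\item $\cC(w)$ is closed under $\wedge$, $\vee$, and $@_m$.
\item $\cC(w)$ is closed under $P\mapsto\alpha\U P$ if $w$ begins with
$\exists$, $\Game$, or $\Diamond$. It is closed under $P\mapsto\alpha\R P$ if
$w$ begins with $\forall$, $\Game$, or $\Box$.
\end{enumerate}
\end{lem}
\begin{proof}
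For (1), quantify over no tracks. We prove (2) by induction on $w$. It is
immediate if $w$ is empty or begins with $\Diamond$. If $w$ begins with $\Box$,
use $@_mP\equiv\F m\wedge(m\R(\neg m\vee P))$. If $w$ begins with a quantifier,
rename the bound tracks apart. Then, for $\circ\in\{\wedge,\vee\}$,
\begin{align*}
(\Game(X;Y).P)\circ(\Game(X';Y').P')&\equiv\Game(X\cup X';Y\cup Y').(P\circ P'),\\
@_m\,\Game(X;Y).P&\equiv\Game(X;Y).\,@_mP.
\end{align*}
In the first line, the two games are independent and determined, and the winner
of each can use the same strategy in the joint game. In the second line, the
track $m$ is known in advance, and moves before its first occurrence do not
matter. If $m$ never occurs, both sides are false.

In (3), only quantifiers need an argument. For a fresh track $m$, we claim
\begin{align*}
\alpha\U\Game(X;Y).P&\equiv
  \Game(X\cup\{m\};Y).\big((\alpha\U m)\wedge @_mP\big),\\
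\alpha\R\Game(X;Y).P&\equiv
  \Game(X;Y\cup\{m\}).\big(\neg((\neg\alpha)\U m)\vee @_mP\big).
\end{align*}
The bodies on the right lie in the required class by (1) and (2).

Suppose position $k$ witnesses the until. The verifier first sets $m$ in round
$k$, and from there follows a winning strategy for the game at $k$. Conversely,
run a winning strategy for the right side against arbitrary moves until it sets
$m$, say in round $k$. Then $\alpha$ holds before $k$, and the rest of the
strategy wins the game at $k$.

For the release, call $k$ \emph{relevant} if $\alpha$ fails at all positions
before $k$. The left side says that the verifier wins the game at every relevant
position. Suppose this is so. As long as she has not seen $m$, she plays in each
relevant round $k$ the opening move of a winning strategy for the game at $k$.
If the refuter sets $m$ in that round, she continues with this strategy. This
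wins the right side. Conversely, let the refuter first set $m$ in a given
relevant round $k$. The rest of her winning strategy then wins the game at $k$.
\end{proof}

\subsection{Direct Counter Verification}\label{sec:direct}

Let $N_0:=n$ and $N_{h+1}:=N_h2^{N_h}$, so that $N_h\ge\Tower(h,n)$. Throughout,
$N$ is one of these functions of $n$, and $M:=N2^N$.

Let $\psi$ be an LTL formula whose only reserved track is $t$. The property
$\Clk_N(\psi)$ says that $\psi$ holds when $t$ is set exactly at the multiples
of $N$, counted from the position of evaluation. Thus
$\Clk_n(\psi)\equiv\Per(\psi)$ and $\neg\Clk_N(\psi)\equiv\Clk_N(\neg\psi)$. Our
invariant uses the following conditions on a class $\cC(w)$ and a length $N$:
\begin{itemize}
\item[(I1)] $\Clk_N(\psi)\in\cC(w)$ for all $\psi$;
\item[(I2)] $\alpha\U\Clk_N(\psi)\in\cC(w)$ for all $\alpha,\psi$;
\item[(I3)] $\alpha\R\Clk_N(\psi)\in\cC(w)$ for all $\alpha,\psi$.
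\end{itemize}

For tuples of tracks $\bar p,\bar q$ of equal length, let
\[
\Grid_N(s,\bar p,\bar q):=\Clk_N\big(\G(s\leftrightarrow t)\big)\wedge
\G\,\Clk_N\Big(\bigwedge_k
 \big(p_k\leftrightarrow\nx((\neg t)\U(t\wedge q_k))\big)\Big).
\]
This says that $s$ holds exactly at the multiples of $N$, and that
$\bar q(i+N)=\bar p(i)$ for all $i$. An \emph{$s$-block} runs from one
occurrence of $s$ to just before the next. With $\oplus$ for exclusive or, let
\begin{align*}
\mathit{inc}&:=g\wedge
 \G\big(g\leftrightarrow(s\wedge\neg a\wedge\nx((\neg a)\U s))\big)\wedge
 \G\big(a'\leftrightarrow(a\oplus\nx(a\U s))\big),\\
\Cnt_N&:=\Grid_N(s,a',a)\wedge\mathit{inc}.
\end{align*}
Read each $s$-block of $a$ and of $a'$ as an $N$-bit number, with the least
significant bit last. Then $\mathit{inc}$ says that $a=0$ in the first block,
that $a'=a+1\bmod2^N$ in every block, and that $g$ marks the start of the blocks
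with $a=0$. The grid copies $a'$ to the next block of $a$. So exactly one
valuation of $s,a,a',g$ satisfies $\Cnt_N$, and in it $g$ holds exactly at the
multiples of $M$. Taking these four tracks fresh, we get
\begin{equation}\label{eq:clock}
\begin{aligned}
\Clk_M(\psi)&\equiv\exists\{s,a,a',g\}.\,(\Cnt_N\wedge\psi[g/t])\\
&\equiv\forall\{s,a,a',g\}.\,(\neg\Cnt_N\vee\psi[g/t]).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:direct}
Let $\cC(w)$ satisfy (I1) for $N$.
\begin{enumerate}
\item If it satisfies (I3), then it contains $\Grid_N$ and $\Cnt_N$, and both
$\cC(\exists w)$ and $\cC(\Game w)$ satisfy (I1) for $M$.
\item If it satisfies (I2), then both $\cC(\forall w)$ and $\cC(\Game w)$
satisfy (I1) for $M$.
\end{enumerate}
\end{lem}
\begin{proof}
The property $\Grid_N$ has the form $\Clk_N(\cdot)\wedge\G\,\Clk_N(\cdot)$, and
its negation has the form $\Clk_N(\cdot)\vee\F\,\Clk_N(\cdot)$. Apply
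Lemma~\ref{lem:closure}(2) and \eqref{eq:clock}.
\end{proof}

\subsection{Counter Verification Using a Challenge}\label{sec:challenge}

We now enforce $\Grid_M(g,\bar p,\bar q)$ with clocks of length only $N$. As in
\cite[\S7]{BF23}, the verifier writes a counter whose values serve as addresses,
and the refuter may challenge one position. He does so on two tracks $e$ and
$f$.

By Kamp's theorem, there is an LTL formula $\mathit{guard}$ saying that $e$
holds at exactly one position $j$, that $g$ holds somewhere in $(0,j]$, and that
$f$ holds exactly on the first $s$-block that starts after $j$. There is also an
LTL formula $\mathit{near}$ that holds at position $i$ iff $e$ holds at some
$j>i$ with exactly one occurrence of $g$ in $(i,j]$. Let
\begin{align*}
\mathit{match}&:=\mathit{near}\wedge\big(a'\leftrightarrow\F(t\wedge f\wedge a)\big),\\
\mathit{here}&:=\F(t\wedge e),\\
\mathit{agree}&:=\textstyle\bigwedge_k\big(p_k\leftrightarrow\F(e\wedge q_k)\big).
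\end{align*}
We define two tests, one for each order of the temporal operators:
\begin{align*}
\Test^\Diamond_N&:=\F\Big(s\wedge\big((\nx s)\R
 \Clk_N(\mathit{match}\wedge(\mathit{here}\to\mathit{agree}))\big)\Big),\\
\Test^\Box_N&:=\G\Big(\neg s\vee\big((\nx\neg s)\U
 \Clk_N(\neg\mathit{match}\vee(\mathit{here}\wedge\mathit{agree}))\big)\Big).
\end{align*}

\begin{lem}\label{lem:test}
Suppose a word satisfies $\Cnt_N\wedge\mathit{guard}$, with $e$ at position $j$.
Then $j\ge M$, and each of the two tests holds iff $\bar q(j)=\bar p(j-M)$.
\end{lem}
\begin{proof}
The guard gives $j\ge M$. Let $B$ be the $s$-block that contains $j-M$. At each
position, we evaluate $\mathit{match}$ and $\mathit{here}$ with the clock
started at that position. We claim that $B$ is the only $s$-block in which
$\mathit{match}$ holds throughout.

The formula $\mathit{near}$ holds exactly in the $g$-block before the one that
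contains $j$. This $g$-block consists of $2^N$ many $s$-blocks with distinct
counter values, and $B$ is the one with the same value as the $s$-block of $j$.
Let $i$ be a position in any of them. The block marked by $f$ lies after $i$ and
contains exactly one position congruent to $i$ modulo $N$. So
$\F(t\wedge f\wedge a)$ reads the bit of the marked block at the offset of $i$.
Hence $\mathit{match}$ holds throughout one of these blocks iff its value plus
one equals the value of the marked block, modulo $2^N$. As the marked block
directly follows the $s$-block of $j$, the claim follows.

Within $B$, the formula $\mathit{here}$ holds only at $j-M$, and there
$\mathit{agree}$ says $\bar q(j)=\bar p(j-M)$. Now $\Test^\Diamond_N$ asks for an
$s$-block all of whose positions satisfy its $\Clk_N$-subformula. Only $B$ can
qualify, and it does iff $\mathit{agree}$ holds at $j-M$. Dually, $\Test^\Box_N$
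asks that every $s$-block has a position satisfying its $\Clk_N$-subformula. All
blocks other than $B$ have one, and $B$ has one iff $\mathit{agree}$ holds at
$j-M$.
\end{proof}

The last condition of our invariant is:
\begin{itemize}
\item[(I4)] for all $\bar p,\bar q$, the class $\cC(w)$ contains
$\Test^\Diamond_N$ or $\Test^\Box_N$.
\end{itemize}

\begin{lem}\label{lem:challenge}
Let $\cC(w)$ satisfy (I1), (I3), and (I4) for $N$. If $P\in\cC(w)$ and $X$
contains $g,\bar p,\bar q$, then
\begin{equation}\label{eq:want}
\Game(X;Y).\big(P\wedge\Grid_M(g,\bar p,\bar q)\big)
\end{equation}
belongs to $\cC(\Game w)$. In particular, $\cC(\Game w)$ satisfies (I1) for
$M2^M$.
\end{lem}
\begin{proof}
Let $s,a,a',e,f$ be fresh, and let $\Test$ be the test given by (I4). By
Lemmas~\ref{lem:closure} and~\ref{lem:direct}, the class $\cC(\Game w)$ contains
\begin{equation}\label{eq:have}
\Game(X\cup\{s,a,a'\};\,Y\cup\{e,f\}).
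\big(P\wedge\Cnt_N\wedge(\neg\mathit{guard}\vee\Test)\big).
\end{equation}
We show that \eqref{eq:want} and \eqref{eq:have} are equivalent. Suppose the
verifier wins \eqref{eq:want}. She uses the same strategy in \eqref{eq:have} and
writes the correct counter on $s,a,a'$. Every outcome satisfies $P$ and
$\Cnt_N$, and it satisfies the last conjunct by Lemma~\ref{lem:test}.

Conversely, take a winning strategy for \eqref{eq:have}. The verifier uses it in
\eqref{eq:want}, pretending that $e$ and $f$ are never set. Every outcome
satisfies $P$, and $g$ marks the multiples of $M$. Suppose that
$\bar q(j)\ne\bar p(j-M)$ for some $j\ge M$ in some outcome. Let the refuter
repeat his moves on $Y$ in \eqref{eq:have}, set $e$ in round $j$ only, and set
$f$ exactly in the $N$ rounds that begin with the next multiple of $N$ after
$j$. The verifier moves first in each round, so her moves up to and including
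round $j$ are unchanged. The new outcome satisfies $\Cnt_N$, as her strategy is
winning, and hence it satisfies $\mathit{guard}$. By Lemma~\ref{lem:test} it
violates $\Test$, a contradiction.

For the last claim, take the first line of \eqref{eq:clock} with $M$ in place of
$N$. Up to renaming tracks, it has the form \eqref{eq:want}, with $Y=\emptyset$
and $P$ an LTL formula.
\end{proof}

\begin{prop}\label{prop:invariant}
Let $w$ be a suffix of $\dot w$ with cost $h$ and mode $\mu$. For $N=N_h$, the
class $\cC(w)$ satisfies (I1). It also satisfies (I2) if $\mu\in\{\mnd,\malt\}$,
(I3) if $\mu\in\{\mun,\malt\}$, and (I4) if $\mu=\malt$.
\end{prop}
\begin{proof}
For $w=\varepsilon$, (I1) holds because $\Clk_n(\psi)\equiv\Per(\psi)$. For
$d_\sys$, nothing more is claimed. For $d_\spec$, the rest follows since $\cB$ is
closed under all operators of LTL. We now pass from $w$ to $bw$.

Let $b$ be a quantifier. Then (I1) follows from Lemma~\ref{lem:closure}(1) if
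the charge is $0$, from Lemma~\ref{lem:direct} if it is $1$, and from
Lemma~\ref{lem:challenge} if it is $2$. In each case, the table shows that the
mode of $w$ supplies the hypotheses. The other conditions required for $bw$
follow from (I1) by Lemma~\ref{lem:closure}(2) and (3).

Let $b$ be $\Diamond$ or $\Box$. The cost is unchanged, and $\cC(bw)$ inherits
all conditions from $\cC(w)$. If $\Diamond$ changes the mode, it changes $\mun$
to $\malt$. Then $\cC(\Diamond w)$ satisfies (I2) by definition, and it contains
$\Test^\Diamond_N$ because $\cC(w)$ satisfies (I3). If $\Box$ changes the mode,
it changes $\mnd$ to $\malt$. Then $\cC(\Box w)$ satisfies (I3), and it contains
$\Test^\Box_N$ because $\cC(w)$ satisfies (I2).
\end{proof}

\subsection{Compiling Expressions into Game Structures}\label{sec:compile}

We first remove $\Per$. A \emph{meter} for a track $r$ is a sequence
$\kappa(0),\kappa(1),\ldots$ in $\mathbb Z_n$, where $\kappa(i)=0$ if $r$ holds
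at $i$, and $\kappa(i)=\kappa(i-1)+1$ otherwise. The initial value $\kappa(-1)$
is arbitrary. The meter \emph{displays} a track $z^r$ for each $z\in Z$, which
holds at $i$ iff $z\in u(\kappa(i))$.

\begin{lem}\label{lem:base}
For every $P\in\cB$, there are a set $T$ of fresh tracks, independent of $u$,
and LTL formulas $\lambda,\chi$ such that:
\begin{enumerate}
\item[(a)] on every word, the tracks in $T$ can be chosen so that $\lambda$
holds, and the choice at position $i$ depends only on the positions up to $i$;
\item[(b)] on every word that satisfies $\lambda$, $P$ holds iff $\chi$ holds.
\end{enumerate}
For $d_\spec$, the formulas are computable from $u$ in polynomial time. For
$d_\sys$, they are independent of $u$, $\chi$ may use the tracks displayed by
meters for $T$, and (b) holds for all initial values of these meters.
\end{lem}
\begin{proof}
For $d_\spec$, let $T:=\{r\}$ and
$\lambda:=r\wedge\bigwedge_{0<k<n}\nx^k\neg r\wedge\G(r\leftrightarrow\nx^nr)$,
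so that $r$ marks the multiples of $n$. We obtain $\chi$ by replacing each
$\Per(\psi)$ with $\bigvee_{k<n}(\nx^kr\wedge\psi_k)$. Here $\psi_k$ is $\psi$
with each $z\in Z$ replaced by
\[
\textstyle\bigvee_{j\,:\,z\in u(j)}\nx^{(k-j)\bmod n}\,r .
\]
At a position $i$, the conjunct $\nx^kr$ selects the $k$ with
$i+k\equiv0\pmod n$. For this $k$, the formula $\nx^{(k-j)\bmod n}r$ holds at
$i'$ iff $i'-i\equiv j\pmod n$, as required.

For $d_\sys$, we use induction on $P$. For $\Per(\psi)$, let $T:=\{r\}$ and
$\lambda:=r\wedge\nx\G\neg r$, and let $\chi$ be $\psi$ with each $z\in Z$
replaced by $z^r$. For a boolean operator, take the sets $T$ disjoint, conjoin
the formulas $\lambda$, and apply the operator to the formulas $\chi$. For
$@_mP$, take $\G\neg m\vee @_m\lambda$ and $@_m\chi$. To obtain (a), leave $T$
unset before the first $m$, and from there choose it as for $P$. Property (b)
holds because a suffix of a meter is again a meter.
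\end{proof}

\begin{lem}\label{lem:compile}
Fix an expression $E\in\cC(\dot w)$ without free tracks. From $u$, one can
compute in polynomial time a turn-based structure $\cG$ and a formula $\varphi$
that follows $\dot w$, such that $\cG\models\varphi$ iff $E$ holds for $u$. For
$d_\spec$, the structure is independent of $u$. For $d_\sys$, the formula is.
\end{lem}
\begin{proof}
Write $E$ in the form given by the definition of $\cC(\dot w)$. By inserting
$\bot\U P$ or $\top\R P$ for $P$, we ensure that every branch down to a member of
$\cB$ spells exactly $\dot w$. Apply Lemma~\ref{lem:base} to the body $P$ of each
innermost quantifier. If $\dot w$ ends in $\exists$, replace $\exists X.P$ by
$\exists(X\cup T).(\lambda\wedge\chi)$. Otherwise, replace $\Game(X;Y).P$ by
$\Game(X;Y\cup T).(\lambda\to\chi)$. This preserves the winner for all initial
values of the meters: the winner keeps the old strategy and, if in charge of
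$T$, chooses it according to (a).

\emph{The structure.} Rename the tracks so that no track is bound twice. List
them as $x_1,\ldots,x_K$, with those of the verifier first (add a dummy track if
there are none). Consider a quantifier of $E$ that corresponds to a letter
$\Game$. If $\can{A}$ was chosen for this letter, give the verifier's tracks of
this quantifier to an agent in $A$, and the refuter's tracks to an agent outside
$A$. If $\cant{A}$ was chosen, do the opposite. All remaining tracks get
arbitrary owners.

A state of $\cG$ consists of an index $j\in\{0,\ldots,K-1\}$ and a bit. For
$d_\sys$, it also holds the values of the constantly many meters. All components
are initially $0$. At index $j$, the owner of $x_{j+1}$ chooses the next bit. If
$x_{j+1}$ has a meter, it is updated with this bit. The index then becomes
$j+1\bmod K$. The labels show the bit ($\mathit{bit}$), whether the index is $0$
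($\mathit{rnd}$), and the displayed tracks $z^r$. Thus $K$ steps simulate one
round. From any state of index $0$, every valuation of the tracks is encoded by a
path.

\emph{The formula.} Replace each quantifier of $E$ by the prescribed \HA{}
quantifier, with a fresh path variable $\pi$. Read the tracks that it binds on
$\pi$, by replacing $x_j$ with $\nx^j\mathit{bit}_\pi$ and $z^r$ with
$\nx^Kz^r_\pi$. With $\mathit{rnd}$ read on the outermost path, translate the
temporal operators of $E$ by
\begin{gather*}
\nx P\mapsto\nx^KP,\qquad
P\U P'\mapsto(\neg\mathit{rnd}\vee P)\U(\mathit{rnd}\wedge P'),\\
P\R P'\mapsto(\mathit{rnd}\wedge P)\R(\neg\mathit{rnd}\vee P').
\end{gather*}
The resulting formula follows $\dot w$, and the claims on size and independence
hold.

\emph{Correctness.} Consider assignments whose paths all start at index $0$. We
show by induction that such an assignment satisfies the translation of a
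subexpression iff the tracks it encodes satisfy that subexpression. This is clear
for atoms and for boolean and temporal operators. A newly quantified path again
starts at index $0$. The meter values that it inherits do not affect the winner,
as shown above. This settles $\exists$ and $\forall$.

For a complex quantifier, the verifier's tracks are set before the refuter's in
each round, and they belong to opposite sides of the partition
$(A,\Xi\setminus A)$. A winning strategy of either player therefore gives a
strategy for the corresponding side, which moves arbitrarily on all other tracks.
By induction, this strategy enforces the translated body or its negation,
respectively. One of the two players wins, and the two sides cannot enforce
contradictory properties. So the translation holds iff the verifier wins, both
for $\can{A}$ and for $\cant{A}$.
\end{proof}

\subsection{Lower Bound Proofs}

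\begin{proof}[Proof of Theorems~\ref{thm:lbspec} and~\ref{thm:lbsys}]
Let $h$ be the cost of $\dot w$. The target class is closed under complement, and
negation preserves cost. So we may assume that $\dot w$ begins with $\exists$, or
that $\dot w=\Game w$ where the mode of $w$ is not $\mnd$.

If $h=0$, the measure is $d_\sys$, and either $\dot w\in\{\exists,\Diamond\}^+$
or $\dot w=\Game$. Take the body $\F\,\mathit{goal}_\pi$, where $\pi$ is the
outermost variable, and realize each $\Diamond$ by $\bot\U(\cdot)$. This
expresses reachability in a graph or in a two-player game. These problems are
hard for \texttt{NLOGSPACE} and \texttt{PTIME} \cite{Imm81}, respectively. From
now on, let $h\ge1$.

\emph{The machine.} Fix a one-tape machine with $(h-1)$-exponential space that
decides a complete problem of the target class. It is deterministic if $\dot w$
begins with $\exists$, and alternating otherwise. We may assume that each
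configuration has a $0$-successor and a $1$-successor, possibly equal, that
halting configurations repeat, and that the initial state is not universal. For
an input $x$, choose $n>|x|$ polynomial in $|x|$ such that the machine stays
within $N:=N_{h-1}$ cells. Let $u$ encode, on the tracks $Z\setminus\{t\}$, the
first $n$ cells of the initial configuration.

Let $\bar c$ and $\bar c'$ be tuples of tracks that each encode a cell, including
the head and control state. Let $\mathit{Run}:=\Per(\psi)$, where $\psi$ says:
\begin{enumerate}
\item $\bar c$ agrees with $Z\setminus\{t\}$ before the second $t$, and it is
blank in the rest of the first $s$-block;
\item in every $s$-block, $\bar c'$ is a successor of $\bar c$; if $\bar c$ is
universal, it is the successor selected by the track $y$ at the last position of
the previous block;
\item in some $s$-block, $\bar c$ is accepting.
\end{enumerate}
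Steps of the machine are local. So these conditions are first-order definable
independently of $x$, and $\psi$ exists by Kamp's theorem. Let
\[
E:=\Game(\{s\}\cup\bar c\cup\bar c';\{y\}).
\big(\mathit{Run}\wedge\Grid_N(s,\bar c',\bar c)\big).
\]
For a deterministic machine we omit $y$, so the quantifier is existential.

The verifier wins a play iff its blocks have length $N$ and spell out an
accepting computation that respects the refuter's choices. The refuter makes his
choice for a universal configuration just after it has been completed on
$\bar c'$, and before the verifier starts to write its successor. Hence $E$ holds
iff the machine accepts $x$.

\emph{The pattern.} It remains to show $E\in\cC(\dot w)$. There are three cases.
\begin{itemize}
\item $\dot w$ begins with $\exists$. Let $w$ be its longest suffix whose mode is
not $\mnd$. By the table, the letter before $w$ is $\exists$, and all earlier
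letters have charge $0$. As $h\ge1$, the suffix $w$ has mode $\mun$ or $\malt$
and cost $h-1$. Proposition~\ref{prop:invariant} and Lemma~\ref{lem:direct} give
$\Grid_N\in\cC(w)$. By Lemma~\ref{lem:closure},
$E\in\cC(\exists w)\subseteq\cC(\dot w)$.
\item $\dot w=\Game w$, and $w$ has mode $\mun$. Then $w$ has cost $h-1$. Again
$\Grid_N\in\cC(w)$, so $E\in\cC(\dot w)$.
\item $\dot w=\Game w$, and $w$ has mode $\malt$. Then $w$ has cost $h-2$. By
Proposition~\ref{prop:invariant}, we can apply Lemma~\ref{lem:challenge} with the
lengths $N_{h-2}$ and $N_{h-1}$. It gives $E\in\cC(\dot w)$.
\end{itemize}
The expression $E$ does not depend on $x$, so Lemma~\ref{lem:compile} completes
both reductions.
\end{proof}

\section{Related Work}\label{sec:related}

\para{Hyperproperties in Multi-Agent Systems}
The closest work is \cite{BF21,BF23}. We take from it the logic, the elimination
of quantifiers, the costs of linear formulas, and the challenge technique. Linear
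\HA{} was later extended with strategy sharing \cite{BF24a} and embedded into a
decidable fragment of Hyper Strategy Logic \cite{BF24b}. Our lower bounds for
linear formulas carry over to both. For a single complex quantifier, the
complexity is that of \texttt{ATL}$^*$ \cite{AHK02}.

\para{Hyperlogics Without Strategies}
For patterns without $\Game$, the corresponding hierarchies are known. The
alternation hierarchy of \texttt{HyperLTL} \cite{CFK14,FRS15,Rab16} builds on
that of \texttt{QPTL} \cite{SVW87}. Bozzelli, Maubert, and Pinchinat \cite{BMP15}
obtain exact bounds for \texttt{HyperCTL}$^*$ with past and for non-prenex
\texttt{QPTL}. They use a notion of alternation that accounts for temporal
operators between quantifiers, and our letters $\Diamond$ and $\Box$ follow the
same idea. These logics do not require deterministic automata, so the problem
solved by Lemma~\ref{lem:race} does not arise there.

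\para{Propositional Quantification}
Quantified \texttt{CTL} has fragments complete for each class $k$-\ET{}
\cite{LM14}, but its quantifiers label whole trees, whereas a \HA{} quantifier
passes on a single path. Strategic readings of \texttt{QPTL} are studied in
\cite{BBDM21,DP21}. Their behavioral fragments stay elementary, because the
quantifiers are resolved together, round by round. In our auxiliary language,
each game is completed before the next one begins.

\section{Conclusion}

We have determined the complexity of \HA{} model checking for every nesting
pattern, in the size of the specification and in the size of the system. On
linear formulas, the prefix-cost of Beutner and Finkbeiner is exact for every
prefix. On general formulas, conjunction, disjunction, and next are free, while
the cost of until and release depends on the quantifiers around them. The
classification describes the worst case for each pattern. It would be interesting
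to know which restrictions on the quantifier-free parts make a given pattern
cheaper.

\end{document}
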